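\documentclass[12pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{convention}[theorem]{Convention}
\numberwithin{equation}{section}

\DeclareMathOperator{\inv}{inv}
\DeclareMathOperator{\RHom}{RHom}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\Dc}{\mathcal{D}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Fc}{\mathcal{F}}
\newcommand{\Gc}{\mathcal{G}}
\newcommand{\Jc}{\mathcal{J}}
\newcommand{\Oc}{\mathcal{O}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Tc}{\mathcal{T}}
\newcommand{\Zc}{\mathcal{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\de}{\partial}
\newcommand{\ep}{\varepsilon}
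\newcommand{\x}{\mathbf{x}}
\newcommand{\y}{\mathbf{y}}

\begin{document}

\title[Bordered sutured Floer homology with circular backbones]{Bordered sutured Floer homology for chord diagrams with circular backbones}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We extend Zarev's bordered sutured Floer homology to non-degenerate chord diagrams with circular backbones. The algebras of the theory are the strands algebras $\A(\Zc,\Sc)$ of Manion--Marengon--Willis and Manion--Rouquier, which include models for Ozsv\'ath--Szab\'o's algebras $\B(n,k,\Sc)$. We assign bimodules over them to sutured cobordisms containing oriented tangles, and we prove a gluing theorem. This computes the minus version of knot Floer homology from a splitting of a closed $3$-manifold along a surface of any genus. The main algebraic step identifies $\A(\Zc,\Sc)$ with a derived subquotient of one of Zarev's algebras.
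\end{abstract}
\maketitle

\section{Introduction}

Bordered Floer homology, due to Lipshitz--Ozsv\'ath--Thurston \cite{LOT}, computes Heegaard Floer invariants by cutting a $3$-manifold along surfaces. In Zarev's sutured version \cite{Zar}, a surface is described by a chord diagram whose backbones are intervals. The diagram has a strands algebra, cobordisms have bimodules, and gluing corresponds to tensor product.

Ozsv\'ath--Szab\'o's Kauffman-states functor \cite{OSzNew} has the same formal shape. It assigns bimodules over algebras $\B(n,k,\Sc)$ to oriented tangles in $\mathbb R^2\times[0,1]$, where $\Sc$ records the orientations of the endpoints. Manion--Marengon--Willis \cite{MMW} showed that $\B(n,k,\Sc)$ is quasi-isomorphic to a strands algebra for a chord diagram $\Zc(n)$ in which $n$ backbones are circles, with closed loops allowed on the circles in $\Sc$. They proposed that bordered sutured Floer homology should extend to such diagrams, and observed that an analytic construction looks difficult. Manion--Rouquier \cite{MR} then defined strands algebras for all chord diagrams, but not invariants of $3$-manifolds over them.

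In this paper we construct the proposed extension, for all chord diagrams satisfying Zarev's non-degeneracy condition. Let $\A(\Zc,\Sc)$ be the strands algebra of $\Zc$ with closed loops on a set $\Sc$ of circular backbones. Our sutured cobordisms (Definition~\ref{def:cob}) include those of Zarev, the exteriors of oriented tangles in them, and the pieces obtained by cutting a sutured manifold along a surface some of whose boundary circles lie in $R_+$.

As in other versions of Heegaard Floer homology with a variable $U$, a completion is involved. Call a right module \emph{nilpotent} if it is built from the one-dimensional modules supported at the basic idempotents. Call a map of bimodules an \emph{adic equivalence} if it becomes a quasi-isomorphism after tensoring on the left with any nilpotent module. Over $\F_2[U]$, nilpotent means that the homology is $U$-power torsion, and an adic equivalence is a map inducing a quasi-isomorphism of $U$-adic completions.

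\begin{theorem}\label{thm:main}
Let $Y$ be a sutured cobordism from $(\Zc_L,\Sc_L)$ to $(\Zc_R,\Sc_R)$. There is a differential $(\A(\Zc_L,\Sc_L),\A(\Zc_R,\Sc_R))$-bimodule $M(Y)$, whose quasi-isomorphism type is an invariant of $Y$, with the following properties.
\begin{enumerate}
\item If $Y_1$ and $Y_2$ are glued along $(\Zc,\Sc)$, then
\[
M(Y_1\cup Y_2)\simeq M(Y_1)\otimes^{L}_{\A(\Zc,\Sc)}M(Y_2).
\]
\item If $Y$ is a cobordism in Zarev's sense, then $M(Y)$ is Zarev's bimodule. In particular, for a sutured manifold it is the sutured Floer complex.
\item For every right module $N$, the module $N\otimes^L M(Y)$ is nilpotent. For the identity cobordism there is an adic equivalence $M(F(\Zc)\times[0,1])\to\A(\Zc,\Sc)$.
\end{enumerate}
Thus the derived categories of nilpotent modules and the functors $-\otimes^L M(Y)$ form a functor on the category of sutured cobordisms.
\end{theorem}

The theory contains the minus and plus versions of knot Floer homology. Let $K$ be a null-homologous knot in a closed oriented $3$-manifold $Y$. Write $gCFK^-(Y,K)$ for the complex over $\F_2[U]$ whose homology is $HFK^-(Y,K)$. The exterior of $K$ is a sutured cobordism in two ways. We may declare a meridional annulus to be bordered, obtaining a cobordism $E_K$ whose algebra (in one strand) is $\F_2[U]$. Or we may leave the whole torus unbordered, obtaining a cobordism $\overline E_K$ between empty surfaces.

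\begin{theorem}\label{thm:knots}
There is an adic equivalence $M(E_K)\to gCFK^-(Y,K)$, and
\[
M(\overline E_K)\simeq \bigl(\F_2[U,U^{-1}]/\F_2[U]\bigr)\otimes_{\F_2[U]}gCFK^-(Y,K).
\]
\end{theorem}

\begin{corollary}\label{cor:cut}
Let $\Sigma\subset Y$ be a closed connected separating surface, of any genus, meeting $K$ transversely and nontrivially. Then $\Sigma$ cuts $E_K$ into sutured cobordisms $Y_1$ and $Y_2$, and there is an adic equivalence
\[
M(Y_1)\otimes^L_{\A(\Zc,\Sc)}M(Y_2)\longrightarrow gCFK^-(Y,K).
\]
Here $\Zc$ represents $\Sigma\setminus N(K)$, and $\Sc$ records the orientation of $K$. If $\Sigma$ is a sphere, we can take $\A(\Zc,\Sc)$ to be quasi-isomorphic to Ozsv\'ath--Szab\'o's algebra $\bigoplus_k\B_r(n,k,\Sc)$, where $n=|K\cap\Sigma|-1$.
\end{corollary}

The construction needs no new analysis, because $\A(\Zc,\Sc)$ can be extracted from one of Zarev's algebras. Let $\Zc^+$ be obtained from $\Zc$ by cutting open each circle $i$ and joining its two ends by a new chord $c_i$. Let $e\in\A(\Zc^+)$ be the sum of the basic idempotents that contain $c_i$ for all $i\in\Sc$.

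\begin{theorem}\label{thm:Phi}
For any chord diagram $\Zc$, there is an $A_\infty$ homomorphism
\[
\Phi\colon e\A(\Zc^+)e\to\A(\Zc,\Sc)
\]
such that restriction along $\Phi$ is fully faithful on derived categories of left or right modules. Its image consists of the modules whose homology vanishes at every idempotent containing a chord $c_j$ with $j\notin\Sc$.
\end{theorem}

Theorem~\ref{thm:Phi} gives a meaning to the orientation data $\Sc$. Each circle determines a subcategory of Zarev's derived category. We pass to this subcategory if the circle is in $\Sc$, and to the quotient by it if not. A closed loop becomes the strand that runs the full length of the opened circle.

\begin{corollary}\label{cor:Morita}
For non-degenerate $\Zc$, the derived category of $\A(\Zc,\Sc)$ depends, up to equivalence, only on the sutured surface $F(\Zc)$ and the set $\Sc$ of boundary circles.
\end{corollary}

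\subsection*{Context and motivation}

Auroux \cite{Aur} related strands algebras to partially wrapped Fukaya categories of symmetric products. From that viewpoint, the case $\Sc=\varnothing$ of Theorem~\ref{thm:Phi} is what stop removal \cite{GPS} predicts, and Lekili--Polishchuk \cite{LP} proved localization results of this kind for punctured spheres. Our proof is combinatorial. It uses the bimodules attached to the ends of a backbone in \cite{MR}, and the acyclicity of their squares, an idea going back to Khovanov \cite{Kho}.

Etnyre--Vela-Vick--Zarev \cite{EVZ} and Golla \cite{Gol} recovered $HFK^-$ as a limit of sutured Floer homologies with longitudinal sutures. Theorem~\ref{thm:knots} is a form of their result, and their work suggested the module $\Theta$ of Section~\ref{sec:patches}. What is new here is that the limit can be cut along surfaces meeting the knot, over the algebras $\A(\Zc,\Sc)$. Earlier gluing theorems that retain a variable $U$ concern spheres meeting a knot \cite{OSzNew,OSzHolo,PV} or tori \cite{LOT,Zem}. For hat versions on tangle exteriors, see also \cite{Zib}.

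We note three limits of our results. We do not track gradings. Degenerate diagrams are covered by Theorem~\ref{thm:Phi} but not by Theorem~\ref{thm:main}. Finally, for tangles in a ball our theory has Ozsv\'ath--Szab\'o's algebras and computes $HFK^-$, but we do not compare our bimodules with their explicit bimodules for crossings, maxima and minima.

\subsection*{Organization}

Section~\ref{sec:background} contains definitions and the results we need from Zarev's theory. We prove Theorem~\ref{thm:Phi} in Section~\ref{sec:Phi}. Section~\ref{sec:patches} proves local vanishing results for Zarev's bimodules, along with Corollary~\ref{cor:Morita}. In Section~\ref{sec:cob} we use them to define invariants of sutured cobordisms over $\A(\Zc^+)$, and in Section~\ref{sec:M} we pass to $\A(\Zc,\Sc)$ and prove Theorem~\ref{thm:main}. Knot Floer homology is treated in Section~\ref{sec:knots}.

\section{Background on strands algebras and sutured cobordisms}\label{sec:background}

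\begin{convention}
We work over $\F=\F_2$ with ungraded differential algebras and modules. Tensor products over algebras are derived, except in Section~\ref{sec:Phi}, where derived ones are marked. We write $\langle\mathcal X\rangle$ for the smallest class of modules that contains $\mathcal X$ and is closed under quasi-isomorphisms, cones and direct sums. Its members are \emph{built from} $\mathcal X$. A module with an exhaustive filtration $0=N_0\subset N_1\subset\cdots$ is built from the quotients $N_{j+1}/N_j$.
\end{convention}

\subsection{The strands algebras}

A \emph{chord diagram} $\Zc$ is a compact oriented $1$-manifold with a finite set of interior basepoints, matched in pairs called \emph{chords}. Its components are \emph{backbones}. The surface $F(\Zc)$ is $\Zc\times[0,1]$ with an orientable $1$-handle attached to $\Zc\times\{1\}$ for each chord. Its boundary is divided into $S_+$, a copy of $\Zc$, and the remainder $S_-$. We call $\Zc$ \emph{non-degenerate} if $S_-$ has no closed components.

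A \emph{strand} is a homotopy class of weakly increasing paths between basepoints. It lifts to an interval $[p,q]$, possibly with $p=q$, in the universal cover of its backbone. A \emph{diagram} $s$ is a set of strands with distinct starting points and distinct ending points. An \emph{inversion} of $s$ is a pair of lifts $[p,q]$, $[p',q']$ with $p<p'\le q'<q$, up to simultaneous deck translation. We say that the second lift is \emph{nested} in the first, and we write $\inv(s)$ for the number of inversions. \emph{Resolving} the inversion replaces the two strands by $[p,q']$ and $[p',q]$.

The product $st$ is the concatenation ($s$ first) if it is defined and $\inv$ is additive, and is zero otherwise. The differential $\de s$ is the sum of the resolutions that lower $\inv$ by exactly one. This defines the pre-strands algebra.

Suppose that the starting points of $s$ lie on distinct chords, and that the same holds for its ending points. Sum over all ways of moving constant strands of $s$ to their matched basepoints, and call the chords of these strands \emph{dotted}. These sums are a basis for a differential algebra $\A(\Zc)$; see \cite[Section 7]{MR}. It has an idempotent $\iota_\x$ for each set $\x$ of chords.

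For a circular backbone $i$, let $\widetilde U_i$ be the sum of all diagrams in which one strand goes once around $i$ and the others are constant. Suppose $s$ has $r$ strands on $i$. Then $\widetilde U_is$ and $s\widetilde U_i$ both equal the sum of the diagrams that are obtained by lengthening one of these strands by a full turn and have $\inv(s)+r-1$ inversions. Also $\de\widetilde U_i=0$, since resolving a loop at $p$ with a constant strand at $q$ gives the same diagram as resolving a loop at $q$ with a constant strand at $p$. Multiplying $\widetilde U_i$ by the unit of $\A(\Zc)$ therefore gives a central cycle $U_i\in\A(\Zc)$.

\begin{definition}
For a set $\Sc$ of circular backbones, let
\[
\A(\Zc,\Sc)=\A(\Zc)[C_i: i\in\Sc]/(C_i^2),\qquad \de C_i=U_i,
\]
where the \emph{closed loops} $C_i$ are central. We write $P_\x=\A(\Zc,\Sc)\iota_\x$. We write $\F_\x$ for the one-dimensional right module on which $\iota_\x$ acts by $1$ and all other basis elements act by $0$.
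\end{definition}

For the diagrams $\Zc(n)$ and $\Zc_r(n)$ of \cite{MMW}, this is the sum over $k$ of the algebras $\A(n,k,\Sc)$ and $\A_r(n,k,\Sc)$. By \cite[Theorem 1.1 and Corollary 9.11]{MMW}, these are quasi-isomorphic to $\B(n,k,\Sc)$ and $\B_r(n,k,\Sc)$.

\subsection{Sutured cobordisms}

\begin{definition}\label{def:cob}
Let $\Zc_L,\Zc_R$ be non-degenerate chord diagrams with sets of circular backbones $\Sc_L,\Sc_R$. A circular backbone is a \emph{source} if it belongs to $\Sc_L$, or if it lies in $\Zc_R$ and does not belong to $\Sc_R$. Otherwise it is a \emph{sink}.

A \emph{sutured cobordism} from $(\Zc_L,\Sc_L)$ to $(\Zc_R,\Sc_R)$ is a compact oriented $3$-manifold $Y$ without closed components, with
\[
\de Y=-F(\Zc_L)\cup F(\Zc_R)\cup R_+\cup R_-.
\]
Here $R_\pm$ meets the two bordered surfaces in $S_\pm$, and $R_+$ meets $R_-$ in a $1$-manifold $\Gamma$, whose components are the \emph{sutures}. Every component of $R_-$ must meet $\Gamma$, and every component of $R_+$ must be one of the following:
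\begin{itemize}
\item \emph{anchored}, meaning that it meets $\Gamma$;
\item an \emph{open tube}, meaning an annulus bounded by a source and a sink;
\item a \emph{closed tube}, meaning a torus with a chosen isotopy class of co-oriented essential simple closed curves, called its meridian.
\end{itemize}
If there are no circular backbones and no closed tubes, we call $Y$ a \emph{Zarev cobordism}.
\end{definition}

We co-orient circular backbones in $R_+$ so that the flow runs from sources to sinks. Thus it runs to the right at circles in $\Sc$ and to the left at the others. When two cobordisms are glued, each middle circle is a source on one side and a sink on the other. A chain of open tubes becomes an open tube, a closed tube, or part of an anchored component, so the result is again a sutured cobordism.

\subsection{Zarev's bimodules}\label{sec:Zarev}

For a Zarev cobordism $Y$, let $X(Y)=\A(\Zc_L)\boxtimes\widehat{BSDA}(Y)$. By \cite[Theorems 1 and 2]{Zar}, this bimodule is an invariant, it takes gluing to tensor product, and it takes the identity cobordism to the algebra. When both surfaces are empty, it is the sutured Floer complex.

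We recall the form of the definition. A Heegaard diagram for $Y$ is a surface $\Sigma$ with $\alpha$-arcs (one for each chord), $\alpha$-circles and $\beta$-circles. The part of $\de\Sigma$ outside the backbones is the \emph{sutured boundary}, a copy of $\Gamma$. Surgering $\Sigma$ along $\beta$ gives $R_+$. Surgering along the $\alpha$-circles and cutting along the $\alpha$-arcs gives $R_-$. The left idempotent of a generator is the set of unoccupied left arcs, and its right idempotent is the set of occupied right arcs.

Apart from the action of idempotents, all operations come from nonzero nonnegative domains, which vanish along the sutured boundary. The diagram must be \emph{admissible}: no nonzero periodic domain is nonnegative. We can then order the generators so that these operations are strictly decreasing. Hence:
\begin{equation}\label{eq:filtration}
\text{$X(Y)$ has a finite filtration with one quotient $P_\x\otimes\F_\y$ for each generator,}
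\end{equation}
where $\x$ and $\y$ are the idempotents of the generator.

The invariant can be computed from nice diagrams \cite{Zar}. For these, $X(Y)$ is an honest differential bimodule, defined by counting bigons, rectangles and half-strips. The count for a disjoint union is the tensor product of the counts. So the gluing theorem also applies when we glue along only some components of a bordered surface.

\begin{example}\label{ex:W}
Let $\y$ be a set of chords. Let $W_\y$ be $F\times[0,1]$ with one end bordered. Identify the rest of its boundary with $F$, and let $R_-$ be a neighborhood of $S_-$ together with the co-cores of the handles in $\y$. To get a Heegaard diagram, attach a band to $F$ at the two ends of each such co-core, and close the co-core through the band to a $\beta$-circle. There is one generator and there are no domains. So $X(W_\y)=\F_\y$ when the bordered end is on the right. When it is on the left, $X(W_\y)=P_\x$, where $\x$ is the complement of $\y$.
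\end{example}

We will use Honda's bypass triangle in the bordered form of \cite{EVZ}.

\begin{lemma}\label{lem:bypass}
Suppose three Zarev cobordisms agree outside a disc in $R_+\cup R_-$ whose boundary meets $R_-$ in three arcs. Suppose that inside the disc $R_-$ joins two of these arcs by a band and caps off the third, in the three possible ways. Then the three bimodules form an exact triangle.
\end{lemma}

\begin{proof}
Make the disc a bordered surface. In one strand its algebra is the path algebra of the $A_2$ quiver, and the three fillings give the two simple modules and their nontrivial extension \cite{EVZ}. Apply the gluing theorem.
\end{proof}

\section{The homomorphism $\Phi$}\label{sec:Phi}

\subsection{Opening one circle}

Fix a chord diagram $\Zc$, a circular backbone $i$, and a set $\Sc$ of circular backbones not containing $i$. Identify $i$ with $\mathbb R/\mathbb Z$ so that $0$ is not a basepoint. Let $\Zc'$ be obtained by replacing this circle with an interval containing $[0,1]$, and adding a chord $c$ that joins $0$ to $1$. Put
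\[
A=\A(\Zc,\Sc),\qquad A'=\A(\Zc',\Sc),\qquad \ep=\sum_{\x\ni c}\iota_\x\in A'.
\]
The \emph{winding} of a strand on $i$ is the number of times it passes $0$. Total winding gives a grading $A=\bigoplus_{m\geq0}A_m$ preserved by $\de$, and $U=U_i$ lies in $A_1$.

In $A'$, a moving strand can start at $0$ or end at $1$, but it cannot end at $0$ or start at $1$. Hence
\[
(1-\ep)A'(1-\ep)=A_0,\quad (1-\ep)A'\ep=\Ec,\quad \ep A'(1-\ep)=\Fc,\quad \ep A'\ep=A_0\oplus\Gc .
\]
Basis elements of $\Ec$ have a strand ending at $1$, those of $\Fc$ have a strand starting at $0$, and those of $\Gc$ have both (possibly the same strand). In the second copy of $A_0$, the chord $c$ is dotted. All of these are differential $A_0$-bimodules, and
\begin{equation}\label{eq:zero}
\Ec\Fc=\Ec\Gc=\Gc\Fc=\Gc\Gc=0,\qquad \Fc\Ec\subset\Gc.
\end{equation}

Let $A^\bullet\supset A$ be the algebra obtained by adding to $\Zc$ a chord from $0\in\mathbb R/\mathbb Z$ to a new linear backbone. Identifying $0$ with $1$, and $c$ with the new chord, gives a map $A'\to A^\bullet$, written $a\mapsto\bar a$. Two lifts of strands contained in $[0,1]$ can be nested only if they lie in the same fundamental domain. So this map preserves inversions. It is therefore a chain map, and it respects all products except the four vanishing ones in \eqref{eq:zero}.

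We record one count. Let $p,q\in(0,1)$ and $m\ge1$, and let $[u,v]\subset(0,1)$. The number of inversions between the strands $[p,q+m]$ and $[u,v]$ is
\begin{equation}\label{eq:count}
\delta_{p<u}+(m-1)+\delta_{v<q},
\end{equation}
where each $\delta$ is $1$ if its condition holds and $0$ otherwise.

Let $\ell\in\Gc$ be the sum of the basis elements whose only moving strand is $[0,1]$ and which have no closed loops.

\begin{lemma}\label{lem:EFG}
\begin{enumerate}
\item $\Ec$ is a finite iterated extension of right modules $\iota_\x A_0$, and $\Fc$ is a finite iterated extension of left modules $A_0\iota_\x$.
\item Multiplication in $A^\bullet$ gives an isomorphism $\Ec\otimes_{A_0}\Fc\cong A_1$.
\item $\Ec\otimes_{A_0}\Ec$ is acyclic.
\item $\Gc\cong A_1\oplus\ell A_0$, where $\ell$ commutes with $A_0$ and $\de\ell=U$.
\end{enumerate}
\end{lemma}

\begin{proof}
Fix a starting idempotent $\x$. Let $p\in(0,1)$ be a basepoint whose chord is in $\x$, and let $e_p\in\iota_\x\Ec$ have the single moving strand $[p,1]$. A basis element of $\iota_\x\Ec$ containing the strand $[p,1]$ equals $e_pa$, where $a\in A_0$ is obtained by deleting that strand. Indeed, the strand $[p,1]$ has one inversion with each strand starting above $p$, so the product is nonzero. Thus $\iota_\x\Ec=\bigoplus_pe_pA_0$. We have
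\[
\de e_p=\sum_{q>p}e_q\,\rho_{pq},
\]
where $q$ runs over the endpoints of dotted chords and $\rho_{pq}$ has the single moving strand $[p,q]$. This proves (1) for $\Ec$, and the case of $\Fc$ is symmetric.

It follows that $\Ec\otimes_{A_0}\Fc$ has a basis of elements $e_p\otimes f$, with $f$ a basis element. The product $\bar e_p\bar f$ joins $[p,1]$ to the strand $[0,q]$ of $f$, and it is nonzero by \eqref{eq:count}. Every basis element of $A_1$ arises exactly once in this way, proving (2).

For (3), write $\iota_\x\Ec\otimes_{A_0}\Ec=\bigoplus e_p\otimes e_{p'}A_0$, summed over ordered pairs of basepoints on distinct chords of $\x$. In $\de(e_p\otimes e_{p'})$, the term $e_q\otimes\rho_{pq}e_{p'}$ equals $e_{p'}\otimes e_p$ if $q=p'$. Every other term lies in a summand with a larger value of $p+p'$. Filter by $p+p'$. The associated graded complex is a sum of cones of isomorphisms from the summand $(p,p')$ to the summand $(p',p)$, for $p<p'$. It is therefore acyclic.

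For (4), the strand $[0,1]$ has one inversion with every other strand on its backbone. So the basis elements containing it are the products $\ell a=a\ell$. Any other basis element of $\Gc$ has two strands $[p,1]$ and $[0,q]$, with no inversion between them. Joining them gives a bijection to the basis of $A_1$. By \eqref{eq:count} it matches inversions, so it preserves the differential and the bimodule structure. Finally, $\de\ell$ is the sum of the elements with moving strands $[0,q]$ and $[q,1]$, which corresponds to $U$.
\end{proof}

\subsection{An acyclic subcomplex}

For $m\ge1$, let $N_m\subset A_m$ be spanned by the basis elements having at least two strands of positive winding. Let $\overline A_m=A_m/N_m$, so that $\overline A_1=A_1$.

\begin{lemma}\label{lem:acyclic}
The subspace $N_m$ is an acyclic subcomplex, and multiplication by $U$ induces an isomorphism $\overline A_m\to\overline A_{m+1}$.
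\end{lemma}

\begin{proof}
Call a strand on $i$ \emph{long} if its winding is positive, and \emph{short} otherwise. Given a basis element, let $I,J\subset(0,1)$ be the sets of starting and ending points of its long strands.

Resolving an inversion between two long strands gives two long strands, since both contain the inner interval. Resolving one between two short strands gives two short strands, since both lie in the outer interval. In these cases $I$ and $J$ are unchanged. Now resolve an inversion between a long strand and a short one. Either both new strands are long, or a point of $I$ increases, or a point of $J$ decreases. So the pair $(|I|,\sum I-\sum J)$ increases lexicographically. Thus $N_m$ is a subcomplex, with a finite filtration by this pair.

A resolution changes the number of inversions with a third strand only when a lift of that strand is nested between the two lifts being resolved. A strand nested between two long strands is long, and one nested between two short strands is short. So the associated graded complex is a direct sum of tensor products $K(I,J)\otimes\iota_{\x}A_0\iota_{\y}$ with $|I|\geq2$. Here $K(I,J)$ is the complex of diagrams on $i$ from $I$ to $J$ that have total winding $m$ and only long strands.

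Let $\omega$ be the diagram from $J$ to $J$ in which each strand makes one full turn. Let $t$ be obtained from $\omega$ by exchanging the ends of the strands starting at the two smallest points of $J$. Then $\inv(\omega)=0$, $\inv(t)=1$, and $\de t=\omega$. Right multiplication by $\omega$ is an injective chain map. For $s\in K(I,J)$ there is a unique $h(s)\in K(I,J)$ with $st=h(s)\omega$. The Leibniz rule gives $\de(st)=(\de s)t+s\omega$, so $\de h+h\de=\mathrm{id}$. Hence $N_m$ is acyclic.

Multiplication by $U$ sends $N_m$ into $N_{m+1}$. On a basis element of $\overline A_m$, lengthening a short strand gives an element of $N_{m+1}$. Lengthening the long strand adds exactly one inversion with each other strand, by \eqref{eq:count}, so this term is present. Thus $U$ induces a bijection of bases.
\end{proof}

\subsection{The subalgebra and the quotient}

\begin{proposition}\label{prop:sub}
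There is a quasi-isomorphism of algebras $\A(\Zc,\Sc\cup\{i\})\to\ep A'\ep$ sending $\iota_\x$ to $\iota_{\x\cup\{c\}}$ and $C_i$ to $\ell$.
\end{proposition}

\begin{proof}
Give $C_i$ winding one. By Lemma~\ref{lem:EFG}(4) and \eqref{eq:zero}, $\ep A'\ep$ is the quotient of $\A(\Zc,\Sc\cup\{i\})$ by the ideal of winding at least two. This ideal is the sum of the cones of $U\colon A_m\to A_{m+1}$ for $m\ge1$. These cones are acyclic by Lemma~\ref{lem:acyclic}.
\end{proof}

\begin{proposition}\label{prop:quot}
There is an $A_\infty$ homomorphism $\Phi\colon A'\to A$ with $\Phi_1(a)=(1-\ep)a(1-\ep)$ and
\begin{equation}\label{eq:Phi}
\Phi_{m+1}(u,g_1,\dots,g_{m-1},f)=\bar u\,\bar g_1\cdots\bar g_{m-1}\bar f\qquad(u\in\Ec,\ g_j\in\Gc,\ f\in\Fc),
\end{equation}
all other components being zero. Restriction along $\Phi$ is fully faithful, and its image consists of the modules that are acyclic at $\ep$.
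\end{proposition}

\begin{proof}
Following Drinfeld \cite{Dri}, let $Q$ be obtained from $A'$ by freely adjoining an element $\eta=\ep\eta\ep$ with $\de\eta=\ep$. Filtering by the number of factors $\eta$ shows that $Q/A'$ is built from $\ep A'$ as a right module. So $N\to Q\otimes^L_{A'}N$ is a quasi-isomorphism whenever $\ep N$ is acyclic. Conversely, $\eta$ contracts $\ep N$ for any $Q$-module $N$. Thus restriction identifies the derived category of $Q$ with the category of $A'$-modules that are acyclic at $\ep$. The same argument applies to right modules.

Let $Q^\circ=(1-\ep)Q(1-\ep)$. The maps
\[
(q_1,\dots,q_n)\mapsto(1-\ep)q_1\eta q_2\eta\cdots\eta q_n(1-\ep)
\]
form an $A_\infty$ homomorphism $Q\to Q^\circ$. It is a quasi-isomorphism, since $\ep Q$ and $(1-\ep)Q\ep$ are contractible.

The algebra $Q^\circ$ is spanned by $A_0$ and by words $u\eta b_1\eta\cdots\eta b_n\eta f$, with $u\in\Ec$, $f\in\Fc$, and each $b_j$ in $A_0$ or in $\Gc$. Define $\Psi\colon Q^\circ\to A$ to be the identity on $A_0$. On a word, let it be $\bar u\bar b_1\cdots\bar b_n\bar f$ if all $b_j\in\Gc$, and zero otherwise. This map is multiplicative.

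We check that $\Psi$ is a chain map. The terms of the differential that come from $A'$ are handled by the Leibniz rule in $A^\bullet$. The other terms delete an $\eta$. If all $b_j\in\Gc$, they vanish by \eqref{eq:zero}. If exactly one $b_j$ is in $A_0$, the two deletions next to it have equal images, and the rest have image zero. If several $b_j$ are in $A_0$, all of them have image zero.

The composite $A'\to Q\to Q^\circ\to A$ is $\Phi$, so it remains to prove that $\Psi$ is a quasi-isomorphism. By \eqref{eq:zero}, $Q^\circ$ is the direct sum of $A_0$ and subcomplexes $Q_m$ for $m\geq1$, where $Q_m$ is spanned by words with $m-1$ letters in $\Gc$. The complex $Q_m$ is the bar construction for
\[
\Ec\otimes^L_{A_0}\Gc\otimes^L_{A_0}\cdots\otimes^L_{A_0}\Gc\otimes^L_{A_0}\Fc,
\]
and $\Psi(Q_m)\subset A_m$. By Lemma~\ref{lem:EFG}(1)--(3),
\[
\Ec\otimes^L_{A_0}A_1\simeq(\Ec\otimes_{A_0}\Ec)\otimes_{A_0}\Fc\simeq0.
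\]
Apply the projection $\Gc\to\Gc/A_1\cong A_0$ to each factor in turn, from left to right. We obtain a quasi-isomorphism $\pi\colon Q_m\to\Ec\otimes_{A_0}\Fc=A_1$.

We claim that $\Psi\equiv U^{m-1}\pi$ modulo $N_m$. If some $g_j$ lies in $A_1\subset\Gc$, then its strands starting at $0$ and ending at $1$ belong to different long strands of the concatenation. So $\bar u\bar g_1\cdots\bar g_{m-1}\bar f\in N_m$, while $\pi$ vanishes on this word. Otherwise all $g_j\in\ell A_0$. Moving factors from $A_0$ to the right, we reduce to the product $\bar e_p\bar\ell^{\,m-1}\bar f$. By \eqref{eq:count}, this is $\bar e_p\bar f$ with its long strand lengthened by $m-1$ turns. This proves the claim. By Lemma~\ref{lem:acyclic}, $\Psi\colon Q_m\to A_m$ is a quasi-isomorphism.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:Phi}]
Let $\Zc''$ be obtained from $\Zc$ by opening the circles outside $\Sc$. Apply Proposition~\ref{prop:sub} to each circle of $\Sc$ in turn. This gives a quasi-isomorphism $\A(\Zc'',\Sc)\to e\A(\Zc^+)e$, and we choose an $A_\infty$ inverse compatible with the augmentations over the idempotent ring. Compose it with the maps of Proposition~\ref{prop:quot}, closing the remaining circles one at a time.

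Each restriction functor is fully faithful and preserves the homology at the surviving idempotents. So the composite has the stated image.
\end{proof}

Write $c_I=\{c_i:i\in I\}$. All of the maps above respect augmentations, so
\begin{equation}\label{eq:simples}
\Phi^*\F_\x\simeq\F_{\x\cup c_\Sc}.
\end{equation}

\section{Half-discs and patches}\label{sec:patches}

From now on all chord diagrams are non-degenerate. The surface $F(\Zc^+)$ is $F(\Zc)$ with a small interval $\sigma_i$ of each circular backbone moved from $S_+$ to $S_-$. We call $\sigma_i$ a \emph{stop}. In particular $\Zc^+$ is non-degenerate. One side of the handle $c_i$ lies on $\sigma_i$, its other side lies on an interval of $S_-$ that is not a stop, and no other handle meets $\sigma_i$.

\subsection{Half-discs}

A Zarev cobordism has a \emph{half-disc} at a stop if some component of $R_-$ is a disc bounded by that stop and a single arc of $\Gamma$. A collection of half-discs is \emph{anchored} if every component of $R_+$ meets a suture other than their boundary arcs. For example, the description of $\sigma_i$ above shows that $W_\y$ has an anchored collection of half-discs at the stops $\sigma_i$ with $c_i\notin\y$.

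\begin{lemma}\label{lem:halfdisc}
Let $Y$ be a Zarev cobordism.
\begin{enumerate}
\item Suppose $Y$ has an anchored collection of half-discs at a set $I$ of left stops and a set $J$ of right stops. Then $X(Y)$ is built from bimodules $P_\x\otimes\F_\y$ with $c_I\subset\x$ and $c_J\cap\y=\varnothing$.
\item Suppose $R_-$ has a disc component disjoint from the bordered surfaces, and the adjacent component of $R_+$ meets another suture. Then $X(Y)\simeq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), take any Heegaard diagram. The half-disc at $\sigma_i$ corresponds to a component of $\Sigma\setminus\alpha$ which is a disc with holes, the holes being sides of $\alpha$-circles. Sliding the arc $c_i$ over such a circle moves the hole to the other side of $c_i$, which does not belong to any half-disc. So we may assume that each arc $c_i$, for $i\in I\cup J$, cuts off a disc $\Delta_i$ from $\Sigma$. Isotope the $\beta$-circles out of these discs.

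We now make the diagram admissible without entering the discs. Let $\Sigma'=\Sigma\setminus\bigcup\Delta_i$. By hypothesis, each component of $\Sigma'\setminus\beta$ meets the sutured boundary. Join each side of each $\beta_j$ to the sutured boundary by an arc in $\Sigma'\setminus\beta$, keeping the arcs disjoint. Push a finger of $\beta_j$ along each of its two arcs, past all the $\alpha$-curves.

A periodic domain has multiplicity zero just beyond the fingertips. If $\beta_j$ has coefficient $n_j$ in its boundary, its multiplicities just inside the two fingertips are $n_j$ and $-n_j$. So a nonnegative periodic domain has all $n_j=0$. It is then constant on each component of $\Sigma\setminus\alpha$, and these all meet the sutured boundary, so it is zero. The diagram is thus admissible, and no generator occupies an arc $c_i$ with $i\in I\cup J$. Now apply \eqref{eq:filtration}.

For (2), consider the component of $\Sigma\setminus\alpha$ corresponding to the disc. Some $\alpha$-circle has exactly one side facing it. Otherwise its closure would be a component of $\Sigma$ with only one boundary circle, contrary to the hypothesis. Slide this $\alpha$-circle over the other holes until it is parallel to the boundary. Push the $\beta$-circles off it and out of the annulus that it cuts off. Finger moves as above, outside this annulus, give an admissible diagram with no generators.
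\end{proof}

For a set $I$ of circles, let $\Dc_I=\langle P_\x: c_I\subset\x\rangle$, a category of left $\A(\Zc^+)$-modules.

\begin{lemma}\label{lem:cylinder}
Let $\varphi\colon F(\Zc_1^+)\to F(\Zc_2^+)$ be an orientation-preserving diffeomorphism that preserves $S_\pm$ and matches the stops. The bimodule of its mapping cylinder gives a derived equivalence identifying the corresponding categories $\Dc_I$.
\end{lemma}

\begin{proof}
The bimodule is invertible by the gluing theorem. Let $c_I\subset\x$. By Example~\ref{ex:W}, its tensor product with $P_\x$ is the invariant of a cobordism with anchored half-discs at the stops in $I$. This lies in $\Dc_I$ by Lemma~\ref{lem:halfdisc}(1). The same applies to the inverse.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:Morita}]
The category $\Dc_\Sc$ is the derived category of $e\A(\Zc^+)e$. By Theorem~\ref{thm:Phi}, the derived category of $\A(\Zc,\Sc)$ is the Verdier quotient of $\Dc_\Sc$ by the subcategory generated by the $\Dc_{\Sc\cup\{j\}}$ for $j\notin\Sc$. A diffeomorphism of sutured surfaces can be isotoped to match the stops, so Lemma~\ref{lem:cylinder} applies.
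\end{proof}

\subsection{The annulus}

Let $\Oc$ be the chord diagram consisting of a circle, an interval, and one chord $a$ between them. Then $F(\Oc^+)$ is an annulus with one interval of $S_-$ on each boundary circle. Call the boundary circle containing the stop its \emph{head}, and the other its \emph{tail}. The opened backbone has three basepoints, on the chords $c,a,c$ in that order. The one-strand summand $\Lambda$ of $\A(\Oc^+)$ has basis $\iota_a,\iota_c,f,u,\ell$. Here $f$ goes from $c$ to $a$ and $u$ goes from $a$ to $c$, with $fu=\ell$ and $uf=0$.

We use two right $\Lambda$-modules. The first is $\kappa=\F_c=X(W_{\{c\}})$. In $W_{\{c\}}$, the region $R_-$ is a single strip from the tail to the head. The second is $\mu=\iota_c\Lambda$.

\begin{lemma}\label{lem:mu}
The module $\mu$ is the invariant of $F(\Oc^+)\times[0,1]$ with the following regions, listed from tail to head: a half-disc of $R_-$, an annulus of $R_+$, an annulus of $R_-$, and a half-disc of $R_+$. The two annuli meet along a closed suture parallel to the core.
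\end{lemma}

\begin{proof}
On $F(\Oc^+)$, take the cores of the handles as $\alpha$-arcs, and take one $\beta$-circle running close to the head. It forms a bigon with the arc $c$. Remove a small disc from this bigon to get a pair of pants $\Sigma$.

The $2$-handle along $\beta$ caps off the head, so the manifold is a solid torus in which the tail is a longitude. The core of the bordered annulus, formed by the arc $c$ and the opened backbone, is parallel in $\Sigma$ to the tail. So the manifold is $F(\Oc^+)\times[0,1]$. Surgering along $\beta$ and cutting along $\alpha$ give the stated regions.

There are three generators, one next to each basepoint of the opened backbone. The only regions not touching the sutured boundary are the two half-strips between $\beta$ and the backbone. The diagram is nice and admissible. The half-strips give the actions of $f$, $u$ and $\ell$ on the module with basis $\iota_c,f,\ell$.
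\end{proof}

\begin{definition}
Let $\Theta$ be the total complex of
\[
\cdots\xrightarrow{\ \ell\ }\mu\xrightarrow{\ \ell\ }\mu\xrightarrow{\ \ell\ }\mu,
\]
where $\ell$ acts by left multiplication. Let $\theta\colon\Theta\to\kappa$ be the quotient map $\mu\to\F_c$ on the last term.
\end{definition}

The module $\Theta$ is built from $\mu$. The complex $\Theta\iota_c$ is the standard resolution of $\F$ over $\F[\ell]/(\ell^2)$, so
\begin{equation}\label{eq:cone}
\operatorname{Cone}(\theta)\,\iota_c\simeq0.
\end{equation}

\subsection{Patches}

A \emph{patch} on a Zarev cobordism $Y$ is a co-oriented annulus in the interior of $R_+\cup R_-$ that meets $R_-$ in one spanning strip. Identify it with $F(\Oc^+)$ so that the co-orientation points to the head and the strip is that of $W_{\{c\}}$.

Given $r$ disjoint patches, declare them to be extra components of the left bordered surface, and call the resulting cobordism $Y^\circ$. Define
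\[
X^\Theta(Y)=(\Theta\otimes_\F\cdots\otimes_\F\Theta)\otimes_{\Lambda^{\otimes r}}X(Y^\circ).
\]
The results of Section~\ref{sec:Zarev} have three consequences.
\begin{itemize}
\item $X^\Theta$ takes gluing of patched cobordisms to tensor product.
\item Replacing a copy of $\Theta$ by $\kappa$ has the effect of erasing that patch. So $\theta$ induces an \emph{erasing map} for each patch.
\item Replacing a copy of $\Theta$ by $\mu$ has the effect of changing the regions on that patch to those of Lemma~\ref{lem:mu}. We call this \emph{filling} the patch. It caps off, with a half-disc, the strip of $R_-$ arriving at the tail.
\end{itemize}
Since $\Theta$ is built from $\mu$, the bimodule $X^\Theta(Y)$ is built from the bimodule obtained by filling any chosen set of patches.

\begin{lemma}\label{lem:patch}
Let $p$ be a patch on $Y$.
\begin{enumerate}
\item If the part of $R_-$ beyond the tail of $p$ is a half-disc, then $X^\Theta(Y)\simeq0$.
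\item Fill all patches other than $p$. Suppose that the part of $R_-$ beyond the head of $p$ is then a half-disc, and that the adjacent component of $R_+\setminus p$ meets another suture. Then the erasing map for $p$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
For (1), fill all the patches. The half-disc closes up to a disc component of $R_-$. The adjacent component of $R_+$ meets the closed suture in $p$. So Lemma~\ref{lem:halfdisc}(2) applies.

For (2), let $Y'$ be the cobordism in which $p$ is bordered and the other patches are filled. The cone of the erasing map is built from $\operatorname{Cone}(\theta)\otimes_\Lambda X(Y')$. By Lemma~\ref{lem:halfdisc}(1), the summand of $X(Y')$ on which $\Lambda$ acts is built from $\Lambda\iota_c$ as a $\Lambda$-module. Now use \eqref{eq:cone}.
\end{proof}

\section{Invariants of sutured cobordisms}\label{sec:cob}

\subsection{Decorations}

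Let $Y$ be a sutured cobordism. We turn it into a patched Zarev cobordism $Y^+$ from $\Zc_L^+$ to $\Zc_R^+$ in three steps.
\begin{enumerate}
\item Choose a collar in $R_+$ of each circular backbone, and an annular neighborhood of a meridian on each closed tube. Run a strip of $R_-$ across each of these annuli, starting at the stop in the case of a collar. Place one patch in each annulus, co-oriented by the flow.
\item Let $R$ be the rest of the original $R_+$. Call a circle where $R$ meets one of the annuli an \emph{inlet} if the flow enters $R$ there, and an \emph{outlet} otherwise. At each inlet and outlet, cap off the strip by a half-disc of $R_-$ inside $R$.
\item Choose disjoint arcs in $R$, one starting on the half-disc at each outlet. In an anchored component the arcs must end on $\Gamma$. In a tube the arc must end on the half-disc at the inlet. Add a band of $R_-$ along each arc.
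\end{enumerate}
Up to isotopy, the only choice is the system of arcs. We call $Y^+$ a \emph{decoration} of $Y$.

\begin{proposition}\label{prop:invariance}
The quasi-isomorphism type of $X^\Theta(Y^+)$ does not depend on the decoration.
\end{proposition}

\begin{proof}
First replace one arc $a$ by an arc $b$ that starts on the same half-disc and is disjoint from all arcs of the system. Take a neighborhood of the union of $a$, $b$, and the segment between them on the boundary of the half-disc. Before the band is added, this disc meets $R_-$ in three pieces. Joining them in pairs gives a triple as in Lemma~\ref{lem:bypass}. Two members of the triple are the decorations using $a$ and using $b$. In the third, the half-disc at the outlet is joined to nothing. It lies beyond the tail of a patch, so this term vanishes by Lemma~\ref{lem:patch}(1). Hence the other two terms are quasi-isomorphic.

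Any two systems $\{a_j\}$ and $\{b_j\}$ are related by such moves, by the usual surgery argument \cite{Hat}. Put them in general position. If they intersect, choose $b_k$ meeting $\bigcup a_j$, and take the intersection point closest to the terminal end of $b_k$. Say it lies on $a_j$. Follow $a_j$ to this point, then follow $b_k$ to its end, and push off. The resulting arc is disjoint from all the $a$-arcs, and it meets $\bigcup b_j$ fewer times than $a_j$ does. Replace $a_j$ by it and repeat. Once the systems are disjoint, exchange the arcs one at a time.
\end{proof}

We now write $X^\Theta(Y)$ for $X^\Theta(Y^+)$.

\subsection{Gluing}

\begin{lemma}\label{lem:erase}
In a decoration, or in a union of two decorations, suppose some patches have been erased. Let $p$ be a remaining patch. Follow the strip of $R_-$ forward from the head of $p$. If it reaches a different remaining patch, or ends at an inlet of an anchored component, then the erasing map for $p$ is a quasi-isomorphism.
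\end{lemma}

\begin{proof}
We check the hypotheses of Lemma~\ref{lem:patch}(2). In the first case, filling the next patch caps off the strip, and the adjacent component of $R_+$ meets the closed suture of that patch. In the second case the strip ends in a half-disc to which no band is attached. The adjacent component of $R_+$ meets an original suture or the side of a band.
\end{proof}

\begin{proposition}\label{prop:gluing}
If $Y_1$ and $Y_2$ are glued along $(\Zc,\Sc)$, then
\[
X^\Theta(Y_1)\otimes_{\A(\Zc^+)}X^\Theta(Y_2)\simeq X^\Theta(Y_1\cup Y_2).
\]
\end{proposition}

\begin{proof}
The left side is $X^\Theta(Y_1^+\cup Y_2^+)$. This cobordism has two patches next to each middle circle. These \emph{middle patches} lie along maximal chains of open tubes and collars, and a strip of $R_-$ runs along each chain.

Consider a chain that is not closed. It starts at a source of $Y_1\cup Y_2$ or at an outlet of an anchored piece. It ends at a sink of $Y_1\cup Y_2$, where there is a patch that is not a middle patch, or at an inlet of an anchored piece. By Lemma~\ref{lem:erase}, we can erase its middle patches in the order given by the flow. On a closed chain, we can erase all patches but one in the same way.

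It remains to identify the strips. There are five cases.
\begin{itemize}
\item A closed chain gives a decorated closed tube.
\item A chain from a source to a sink gives a decorated open tube.
\item A chain from a source to an inlet gives an elongated half-disc at that source.
\item A chain from an outlet to a sink gives a band joining the sink to an original suture.
\item A chain from an outlet to an inlet gives a finger of an original suture, which can be retracted by an isotopy.
\end{itemize}
So what remains is a decoration of $Y_1\cup Y_2$, and Proposition~\ref{prop:invariance} finishes the proof.
\end{proof}

\section{The bimodules $M(Y)$}\label{sec:M}

\subsection{The collar bimodules}

Fix $(\Zc,\Sc)$, and let $\Jc$ be the set of circles not in $\Sc$. Abbreviate
\[
\A=\A(\Zc,\Sc),\qquad\A^+=\A(\Zc^+),\qquad\A^e=e\A^+e.
\]
For a set $I$ of circles, let $\Pi_I$ be $X^\Theta$ of the product $F(\Zc^+)\times[0,1]$, with one patch on the vertical annulus over each circle in $I$. The heads point right for circles in $\Sc$ and left for circles in $\Jc$. Erasing gives maps $\Pi_I\to\A^+$. Compatibly with these maps, we have
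\[
\Pi:=\Pi_{\Sc\cup\Jc}\simeq\Pi_\Sc\otimes\Pi_\Jc\simeq\Pi_\Jc\otimes\Pi_\Sc .
\]
Let $\Tc=\langle\F_\y:\y\cap c_\Jc=\varnothing\rangle$, a category of right $\A^+$-modules.

\begin{lemma}\label{lem:Pi}
\begin{enumerate}
\item $\Pi_\Sc\simeq\A^+e\otimes_{\A^e}e\A^+$, compatibly with the maps to $\A^+$.
\item For every right module $N$ we have $N\otimes\Pi_\Jc\in\Tc$. If $N\in\Tc$, then $N\otimes\Pi_\Jc\to N$ is a quasi-isomorphism.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $X_I$ be the bimodule obtained by filling the patches of $\Pi_I$, so that $\Pi_I$ is built from $X_I$. The cobordism for $X_\Sc$ has anchored half-discs at the left stops in $\Sc$. The cobordism for $X_\Jc$ has anchored half-discs at the right stops in $\Jc$.

The first claim of (2) now follows from Lemma~\ref{lem:halfdisc}(1). For the second, it suffices to take $N=\F_\y=X(W_\y)$ with $\y\cap c_\Jc=\varnothing$. Then $W_\y$ supplies a half-disc beyond the head of each patch, and Lemma~\ref{lem:patch}(2) erases the patches one at a time. The same argument, applied to $P_\x$ with $c_\Sc\subset\x$, shows that
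\begin{equation}\label{eq:Pie}
\Pi_\Sc\,e\to\A^+e\quad\text{is a quasi-isomorphism.}
\end{equation}

Next we show that $\Pi_\Sc\otimes N\simeq0$ for every left module $N$ with $eN\simeq0$. Such modules form the right orthogonal $\Dc_\Sc^\perp$. On a vertical annulus over a circle in $\Sc$, take two disjoint, non-isotopic arcs joining half-discs at the left and right stops. They define a triple as in Lemma~\ref{lem:bypass}. Two of its members are strips differing by a twist, and the third is the filled patch. Doing this for each circle in $\Sc$ shows that $X_\Sc$ is an iterated cone of bimodules of products of boundary Dehn twists.

By Lemma~\ref{lem:cylinder}, these bimodules are autoequivalences that take $\Dc_\Sc$ onto itself. So they preserve $\Dc_\Sc^\perp$, and $X_\Sc\otimes N\in\Dc_\Sc^\perp$. On the other hand, $X_\Sc\otimes N\in\Dc_\Sc$ by Lemma~\ref{lem:halfdisc}(1). Hence $X_\Sc\otimes N\simeq0$, and so $\Pi_\Sc\otimes N\simeq0$.

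Apply this to the cone $N$ of $\A^+e\otimes_{\A^e}e\A^+\to\A^+$. Together with \eqref{eq:Pie}, it gives quasi-isomorphisms
\[
\Pi_\Sc\longleftarrow\Pi_\Sc\,e\otimes_{\A^e}e\A^+\longrightarrow\A^+e\otimes_{\A^e}e\A^+ ,
\]
which commute with the maps to $\A^+$. This proves (1).
\end{proof}

\subsection{Defining $M(Y)$}

We use subscripts $L$ and $R$ for the objects attached to the two ends of $Y$. We view $\A$ as an $\A^e$-bimodule through $\Phi$.

\begin{definition}
For a sutured cobordism $Y$, let
\[
M(Y)=\A_L\otimes_{\A_L^e}e_L\,X^\Theta(Y)\,e_R\otimes_{\A_R^e}\A_R.
\]
\end{definition}

Splitting off the two collars of $Y^+$ gives
\begin{equation}\label{eq:collars}
X^\Theta(Y)\simeq\Pi_L\otimes X'\otimes\Pi_R,
\end{equation}
where $X'$ retains only the patches on closed tubes. If there are no closed tubes, then $X'=X(Y^+)$, and $M(Y)$ is determined after completion by a single one of Zarev's bimodules.

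\begin{proposition}\label{prop:minus}
If $Y$ has no closed tubes, then erasing all patches gives an adic equivalence
\[
M(Y)\longrightarrow\A_L\otimes_{\A_L^e}e_L\,X(Y^+)\,e_R\otimes_{\A_R^e}\A_R.
\]
\end{proposition}

\begin{proof}
The right-hand circles in $\Jc_R$ are sources, so erasing their patches is a quasi-isomorphism by Lemma~\ref{lem:erase}. After multiplying by $e_R$, the same is true of the patches for $\Sc_R$, by \eqref{eq:Pie}.

For the left-hand patches, drop the subscript $L$. By \eqref{eq:simples}, tensoring on the left with a simple $\A$-module amounts to tensoring over $\A^+$ with
\[
N=\F_\y\otimes_{\A^e}e\A^+,\qquad c_\Sc\subset\y,\quad c_\Jc\cap\y=\varnothing.
\]
So it suffices to show that $N\otimes\Pi\to N$ is a quasi-isomorphism. By Lemma~\ref{lem:Pi},
\[
N\simeq\F_\y\otimes\Pi_\Sc\simeq\F_\y\otimes\Pi_\Jc\otimes\Pi_\Sc\simeq\F_\y\otimes\Pi_\Sc\otimes\Pi_\Jc\in\Tc.
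\]
Thus $N\otimes\Pi_\Jc\to N$ is a quasi-isomorphism. So is $N\otimes\Pi_\Sc\to N$, because $e\Pi_\Sc\to e\A^+$ is a quasi-isomorphism by Lemma~\ref{lem:Pi}(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Invariance follows from Proposition~\ref{prop:invariance}. For a Zarev cobordism there are no patches and $\Phi$ is the identity, so (2) holds.

To prove (1), let $X_j=X^\Theta(Y_j)$, and let $\A,\A^e,\A^+$ be the algebras of the middle surface. By \eqref{eq:collars}, we can write $X_1$ as a tensor product ending in either $\Pi_\Jc$ or $\Pi_\Sc$.

The first form and Lemma~\ref{lem:Pi}(2) show that $X_1\in\Tc$ as a right module. So $X_1e$ is acyclic at every idempotent meeting $c_\Jc$. By Theorem~\ref{thm:Phi}, the bimodule map $X_1e\to X_1e\otimes_{\A^e}\A$ is then a quasi-isomorphism. The second form and Lemma~\ref{lem:Pi}(1) show that $X_1e\otimes_{\A^e}e\A^+\to X_1$ is a quasi-isomorphism. Therefore
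\[
(X_1e\otimes_{\A^e}\A)\otimes_\A(\A\otimes_{\A^e}eX_2)\simeq X_1e\otimes_{\A^e}eX_2\simeq X_1\otimes_{\A^+}X_2.
\]
By Proposition~\ref{prop:gluing}, the last term is $X^\Theta(Y_1\cup Y_2)$. Multiplying by $e_L$ and $e_R$ and inducing along $\Phi$ on both sides gives (1).

For (3), let $N$ be a right $\A_L$-module. By \eqref{eq:collars} and Lemma~\ref{lem:Pi}(2), the module $N\otimes_{\A^e_L}e_LX^\Theta(Y)$ lies in $\Tc_R$. For a generator $\F_\y$ of $\Tc_R$, the module $\F_\y e_R\otimes_{\A_R^e}\A_R$ is zero or simple, by \eqref{eq:simples} and Theorem~\ref{thm:Phi}. So $N\otimes M(Y)$ is nilpotent.

Finally, the identity cobordism has a decoration whose underlying Zarev cobordism is the identity. Proposition~\ref{prop:minus} gives an adic equivalence from its bimodule to $\A\otimes_{\A^e}\A$. This is quasi-isomorphic to $\A$, since restriction along $\Phi$ is fully faithful.
\end{proof}

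\section{Knot Floer homology}\label{sec:knots}

We now define $E_K$ and $\overline E_K$ precisely. For $E_K$, identify a meridional annulus on the boundary of the knot exterior with $F(\Oc)$, and make it the left bordered surface, with $\Sc=\varnothing$. In the complementary annulus, let $R_-$ be a half-disc adjacent to $S_-$ and let $R_+$ be the rest. The one-strand summand of $\A(\Oc)$ is $\F[U]$. For $\overline E_K$, let the whole boundary torus be a closed tube, with the meridian of $K$.

We use the following result of Lipshitz--Ozsv\'ath--Thurston \cite[Theorem 11.19 and Section 11.4]{LOT}. Let $V$ be the rank-one free $\F[U]$-module with the $A_\infty$ action of the torus algebra whose nontrivial operations are
\begin{equation}\label{eq:LOT}
m_{j+3}(v,\rho_3,\underbrace{\rho_{23},\dots,\rho_{23}}_{j},\rho_2)=U^{j+1}v,\qquad j\ge0.
\end{equation}
Parametrize the boundary of the knot exterior so that the arc joining the endpoints of $\rho_{23}$ closes up to a meridian. Then $V\boxtimes\widehat{CFD}(Y\setminus N(K))\simeq gCFK^-(Y,K)$ over $\F[U]$. This complex does not depend on the orientation of $K$, up to homotopy equivalence.

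\begin{proof}[Proof of Theorem~\ref{thm:knots}]
Take an admissible bordered Heegaard diagram for the exterior, parametrized as above. Its boundary has four basepoints, on the chords $a,c,a,c$. Cut the pointed matched circle a second time, in the middle of $\rho_1$. The result is the chord diagram $\Oc^+$, with $f=\rho_2$, $u=\rho_3$ and $\ell=\rho_{23}$.

We obtain a bordered sutured diagram for the exterior in which the bordered surface is a meridional annulus. Its regions $R_+$ and $R_-$ are strips across the complementary annulus. Forgetting patches, this is a decoration $E_K^+$. Its curves are those of the original diagram that avoid the region next to $\rho_1$. So its type $D$ structure is $\widehat{CFD}$ with $\rho_1,\rho_{12},\rho_{123}$ set to zero.

For $\Oc$, formula \eqref{eq:Phi} reads $\Phi_{j+2}(u,\ell,\dots,\ell,f)=U^{j+1}$. So the right $\Lambda$-module $\Phi^*\F[U]$ has exactly the operations \eqref{eq:LOT}, none of which involves $\rho_1$. Hence
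\begin{equation}\label{eq:CFK}
\F[U]\otimes_\Lambda X(E_K^+)\simeq gCFK^-(Y,K).
\end{equation}
The first statement now follows from Proposition~\ref{prop:minus}.

For the second, let $r$ be the orientation-preserving involution of $F(\Oc^+)$ that exchanges head and tail, and let $X(r)$ be the bimodule of its mapping cylinder. Reparametrizing the patch on $\overline E_K$ by $r$ gives
\[
M(\overline E_K)\simeq\bigl(\Theta\otimes_\Lambda X(r)\bigr)\otimes_\Lambda X(E_K^+).
\]
The involution takes the regions of Lemma~\ref{lem:mu} to those of $W_{\{a\}}$, so $\mu\otimes X(r)\simeq\F_a$. Thus $\Theta\otimes X(r)$ is built from $\F_a$. By Theorem~\ref{thm:Phi}, it is $\Phi^*T$ for a nilpotent $\F[U]$-module $T$. Since $\F[U]$ is a principal ideal domain, we may assume $T$ has zero differential. We have
\[
\RHom_{\F[U]}(\F,T)\simeq\RHom_\Lambda(\F_a,\Theta\otimes X(r))\simeq\RHom_\Lambda(\mu,\Theta)\simeq\Theta\iota_c\simeq\F.
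\]
So the kernel and cokernel of $U$ on $T$ have total dimension one. As $T$ is $U$-power torsion, the kernel is one-dimensional and the cokernel is zero. Therefore $T\cong\F[U,U^{-1}]/\F[U]$, and \eqref{eq:CFK} gives the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:cut}]
Place the bordered annulus of $E_K$ next to one of the boundary circles of $F=\Sigma\setminus N(K)$, with $S_-$ facing that circle. Stretch the half-disc of $R_-$ across the circle. Then $F$ is a connected sutured surface in which $S_-$ is a single interval, so it is represented by a non-degenerate chord diagram $\Zc$. The other boundary circles of $F$ are the circular backbones.

Let $Y_1$ be the piece containing the bordered annulus, and let $Y_2$ be the other. Direct the flow along $K$, from the half-disc around to the circle of $\Oc$. Let $\Sc$ be the set of circular backbones where it passes from $Y_1$ to $Y_2$. The two components of $R_+$ adjacent to the stretched half-disc are anchored, and all the others are open tubes. So $Y_1$ and $Y_2$ are sutured cobordisms, and the formula follows from Theorems~\ref{thm:main}(1) and~\ref{thm:knots}.

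If $\Sigma$ is a sphere, then $F$ is the sutured surface of the diagram $\Zc_r(n)$ of \cite{MMW}. We may take $\Zc=\Zc_r(n)$, whose algebra is quasi-isomorphic to $\bigoplus_k\B_r(n,k,\Sc)$.
\end{proof}

\end{document}
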